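\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bSM}{{}^{b}S^*M}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\title[Sharp Injectivity for the Non-Abelian X-Ray Transform]{Sharp Injectivity for the Non-Abelian X-Ray Transform on Simple Asymptotically Hyperbolic Surfaces}
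\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a simple asymptotically hyperbolic surface, the non-Abelian X-ray transform determines an arbitrary complex connection and Higgs field up to gauge. We prove this for continuous fields, assuming only that the connection tends to zero and that its radial component and the Higgs field have an integrable radial majorant. If the connection is merely bounded, uniqueness fails on every such surface, already for $SU(2)$. The proof rests on a finiteness theorem for the transport equation and on holomorphic first integrals that vanish on a single fiber.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

This paper concerns the determination of a connection and a Higgs field on a simple asymptotically hyperbolic surface from parallel transport along complete geodesics. Eptaminitakis and Grebnev \cite[Theorem 1]{EG} recently proved uniqueness up to gauge for unitary connections and skew-Hermitian Higgs fields that are smooth up to the boundary at infinity, with the Higgs fields vanishing there. We remove the unitarity assumption, lower the regularity to continuity, and find the decay threshold at which uniqueness breaks down. We show that the obstruction to uniqueness is a finite-dimensional module over the holomorphic first integrals of the geodesic flow, and then that this module is zero.

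\subsection{Setup}

Let $M$ be a compact oriented surface with boundary. A metric $g$ on $M^\circ$ is \textbf{asymptotically hyperbolic (AH)} if, for a boundary defining function $\rho$, the metric $\rho^2g$ extends smoothly to $M$ and $|d\rho|_{\rho^2g}=1$ on $\partial M$. It is \textbf{simple} if it is nontrapping and no nonzero Jacobi field tends to zero at both ends of a geodesic. There are then no conjugate points, and every exponential map is a diffeomorphism onto $M^\circ$ \cite[\S5]{GGSU}. Throughout, $(M^\circ,g)$ is a simple AH surface.

We use global isothermal coordinates, as in \cite[\S2.4]{EG}. Thus $M$ is the closed unit disc and
\[
g=\rho^{-2}|dz|^2
\]
for a smooth boundary defining function $\rho$, which is fixed from now on. We also fix a geodesic boundary defining function $\rho_0\le1$ and put $r=-\log\rho_0$. Near $\partial M$ this means that $g=\rho_0^{-2}(d\rho_0^2+h(\rho_0,y)\,dy^2)$, so $r$ is a distance function there.

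Points of the unit sphere bundle $SM^\circ$ are written $(z,v)$ or $(z,\theta)$, where $\theta$ is the Euclidean angle of $v$. The counterclockwise rotation of $v$ by a right angle is $v^\perp$. We write $X$ for the geodesic vector field and $\cG$ for the space of oriented complete geodesics. For a Borel function $F$ on $SM^\circ$ or on $M^\circ$, set
\[
\|F\|_\times=\sup_{\gamma\in\cG}\int_\R|F(\dot\gamma(t))|\,dt .
\]

\subsection{The non-Abelian X-ray Transform}

A \textbf{pair} consists of a $\C^{d\times d}$-valued one-form $A$, the connection matrix, and a $\C^{d\times d}$-valued function $\Phi$, the Higgs field. We identify it with the function $\bA(z,v)=A_z(v)+\Phi(z)$ on $SM^\circ$. Matrices carry the operator norm.

\begin{definition}\label{def:adm}
A locally bounded Borel pair $\bA$ is \textbf{admissible} if for every $\eps>0$ there are a pair $\bA'$ of class $C_c^\infty$ and a Borel function $a\geq0$ on $M^\circ$ such that
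\[
|\bA-\bA'|(z,v)\le a(z)+\eps\,|dr(v^\perp)|,\qquad \|a\|_\times\le\eps .
\]
\end{definition}

The main examples are the continuous pairs on $M^\circ$ that satisfy
\begin{equation}\label{eq:decay}
|A|_g\to0\ \text{ as }r\to\infty,\qquad |A(\nabla r)|+|\Phi|\le\varpi(r)\ \text{ for large }r,
\end{equation}
where $\varpi$ is any nonincreasing integrable function. To check admissibility, cut off, mollify and use Lemma~\ref{lm:geo}. The pairs of \cite{EG} satisfy $|A|_g+|\Phi|=O(e^{-r})$ and are included. Jumps along a strictly convex closed curve are also allowed, because a collar of width $\delta$ around it meets each geodesic for a time $O(\sqrt\delta)$.

An admissible pair has $\|\bA\|_\times<\infty$, again by Lemma~\ref{lm:geo}. Whenever this holds, there is a unique $U:SM^\circ\to GL(d,\C)$ that solves
\[
XU+\bA U=0,\qquad \lim_{t\to-\infty}U(\dot\gamma(t))=\id
\]
along every geodesic. The \textbf{scattering data} of $\bA$ are $C_\bA(\gamma)=\lim_{t\to\infty}U(\dot\gamma(t))$, and $\bA\mapsto C_\bA$ is the \textbf{non-Abelian X-ray transform}. The function $C_\bA$ carries the same information as the map $T^{(\Phi,\nabla)}$ of \cite{EG}, with $\nabla=d+A$.

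Two pairs are \textbf{gauge equivalent} if there is a continuous $Q:M\to GL(d,\C)$, locally Lipschitz on $M^\circ$, such that almost everywhere
\begin{equation}\label{eq:gauge}
\widetilde A=Q^{-1}dQ+Q^{-1}AQ,\qquad \widetilde\Phi=Q^{-1}\Phi Q,\qquad\text{and } Q|_{\partial M}=\id .
\end{equation}

\subsection{Main Results}

\begin{theorem}\label{thm:main}
Let $(M^\circ,g)$ be a simple AH surface and let $\bA,\widetilde\bA$ be admissible $\C^{d\times d}$-valued pairs, for instance continuous pairs satisfying \eqref{eq:decay}. Then $C_\bA=C_{\widetilde\bA}$ if and only if $\bA$ and $\widetilde\bA$ are gauge equivalent.

If $A,\widetilde A$ are $C^k$ on $M^\circ$, then the gauge $Q$ is $C^{k+1}$ there. If they are smooth on $M$, so is $Q$. If both pairs take values in the Lie algebra of a closed subgroup of $GL(d,\C)$, then $Q$ takes values in that subgroup.
\end{theorem}

The smooth unitary case is \cite[Theorem 1]{EG}. In the discussion of that theorem the authors expect that their regularity assumptions are not sharp, but that some decay is essential. Both expectations are correct, and neither condition in \eqref{eq:decay} can be relaxed. If $\varpi$ is not integrable, then the scalar field $\Phi=i\varpi(r)$ has no scattering data. The next result shows that $|A|_g=o(1)$ cannot be replaced by $|A|_g=O(1)$.

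\begin{theorem}\label{thm:ghost}
On every simple AH surface there are two $\mathfrak{su}(2)$-valued pairs, smooth on $M^\circ$, which have the same scattering data and are not gauge equivalent. Both satisfy
\[
\|\bA\|_\times<\infty,\qquad |A|_g=O(1),\qquad |A(\nabla r)|+|\Phi|=O(e^{-r}).
\]
\end{theorem}

We deduce Theorem~\ref{thm:main} from a linear statement. Write a function or distribution on $SM^\circ$ as $u=\sum_ku_k$, where the \textbf{mode} $u_k$ has the form $c_k(z)e^{ik\theta}$. We say that $u$ has \textbf{degree at most $m$} if $u_k=0$ for $|k|>m$, and that it is (fiberwise) \textbf{holomorphic} if $u_k=0$ for $k<0$.

\begin{theorem}\label{thm:lin}
Let $\bA$ be an admissible pair on a simple AH surface and let $m\geq0$. Suppose that $u\in L^\infty(SM^\circ;\C^d)$ solves
\[
(X+\bA)u=f,
\]
where $f\in L^1_\loc$ has degree at most $m$, and that $u$ tends to zero at both ends of almost every geodesic. Then $u$ has degree at most $m-1$. For $m=0$ this means $u=0$.
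\end{theorem}

In \cite[Theorem 2]{EG} this is proved for $m=1$, smooth unitary pairs, and $f$ vanishing to infinite order at $\partial M$. Theorem~\ref{thm:lin} also solves the attenuated tensor tomography problem in every order. Indeed, let $f$ have degree at most $m$, with $\|f\|_\times<\infty$ and $\int_\R(U^{-1}f)(\dot\gamma(t))\,dt=0$ for all $\gamma$. Applying the theorem to $u=U\int_{-\infty}^0U^{-1}f\,dt$ gives $f=(X+\bA)u$ with $u$ of degree at most $m-1$. For $\bA=0$ and $m\geq2$, the corresponding result of \cite{GGSU} has a sign condition on the curvature.

Our replacement for holomorphic integrating factors is the following. A \textbf{first integral} is a function $h$ on $SM^\circ$ with $Xh=0$. A bounded holomorphic function on a circle is \textbf{outer} if its multiples by polynomials in $e^{i\theta}$ are dense in the Hardy space $H^2$.

\begin{theorem}\label{thm:first}
Let $(M^\circ,g)$ be a simple AH surface.
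\begin{enumerate}
\item[(i)] For every $z_0\in M^\circ$ there is a bounded holomorphic first integral $h$ which is outer on almost every fiber, and whose essential supremum over the ball $B(z_0,\delta)$ tends to zero as $\delta\to0$.
\item[(ii)] There is a bounded first integral $h_*=e^{i\theta}e^{\varphi}$, with $\varphi$ smooth and holomorphic, which is square integrable as a function on $\cG$.
\end{enumerate}
\end{theorem}

In higher dimensions we obtain the analogue of Theorem~\ref{thm:main} for hyperbolic space (Corollary~\ref{cor:Hn}). We do not settle the problem for general simple AH manifolds of dimension at least three, nor for all bounded measurable pairs on surfaces.

\subsection{Motivation and Historical Discussion}

In the Euclidean plane the transform was studied by Finch and Uhlmann \cite{FU}, Novikov \cite{Nov} and Eskin \cite{Esk}. Novikov found polynomially decaying connections, called ghosts, that have trivial data but are not gauge trivial. By Theorem~\ref{thm:main}, simple AH surfaces carry no ghosts with integrable decay.

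On compact simple surfaces, Paternain, Salo and Uhlmann treated smooth unitary pairs \cite{PSU12} and tensor tomography \cite{PSU13}, building on the holomorphic integrating factors of Salo and Uhlmann \cite{SU}. Paternain and Salo \cite{PS} then reduced the smooth $GL(d,\C)$ case to the unitary one by a loop group factorization. In the AH setting, the scalar and tensor transforms were studied in \cite{GGSU,Ept}. The non-Abelian transform was introduced there by Grebnev \cite{Gre}, who worked with unitary pairs in negative curvature. The closest work to ours is \cite{EG}.

We use neither loop groups, nor boundary determination, nor a Pestov identity with attenuation. We do rely on the scalar theory of \cite{Ept,EG}, which is quoted in Proposition~\ref{prop:quoted}, and several ideas are borrowed. Up to a constant, the operator $S$ in \S\ref{ssec:est} is the operator $W$ of Pestov and Uhlmann \cite{PU}. Its kernel was estimated on compact surfaces by Krishnan \cite{Kri}; see \cite{MP} for a version with connections. The passage to a weaker norm in Lemma~\ref{lm:odd} is the argument of Krein and Lax \cite{Lax}. Our function spaces are modeled on those of Agmon and H\"ormander \cite{AH}. Bohr and Paternain \cite{BP} interpret holomorphic first integrals as holomorphic functions on a twistor space. From that viewpoint, our use of finite dimensionality is in the spirit of Grauert's solution of the Levi problem \cite{Gra}. The example in Theorem~\ref{thm:ghost} is a B\"acklund transformation of the kind used by Paternain \cite{Pat} on closed surfaces.

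\subsection{Outline}

Section~\ref{sec:bundle} collects the geometric estimates, the function spaces and the quoted results. In \S\ref{sec:nonab} we prove Theorems~\ref{thm:main} and~\ref{thm:lin}, assuming Theorem~\ref{thm:first} and a finiteness statement, and we prove Theorem~\ref{thm:ghost}. The finiteness statement is proved in \S\ref{sec:finite} and Theorem~\ref{thm:first} in \S\ref{sec:first}.

\section{The Unit Sphere Bundle and the Geodesic X-ray Transform}\label{sec:bundle}

\subsection{Geodesics and Jacobi Fields}

We recall some facts from \cite[\S\S2--3]{GGSU}. The bundle $SM^\circ\cong S^*M^\circ$ is the interior of a manifold with boundary $\bSM$, which fibers over $M$. The vector field $\rho^{-1}X$ extends smoothly to $\bSM$ and is transversal to the boundary. Its orbits are compact segments from the incoming to the outgoing boundary component. This identifies $\cG$ with the incoming component, which is $T^*\partial M$ with coordinates $(y,\eta)$, and the projection $\bSM\to\cG$ is a smooth proper submersion. We write $w^\sharp$ for the pullback of a function $w$ on $\cG$.

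We give $SM^\circ$ the measure $dV_g\,d\theta/2\pi$ and put $IF(\gamma)=\int_\R F(\dot\gamma(t))\,dt$. Santal\'o's formula reads $\int_{SM^\circ}F=\int_\cG IF\,d\gamma$, where $d\gamma$ is a constant multiple of $dy\,d\eta$. For functions on $\cG$, $\|\cdot\|$ is the $L^2(d\gamma)$ norm.

Near each boundary component, $(\rho_0,y,\eta)$ are coordinates on $\bSM$, and the sine of the angle between $v$ and $\nabla\rho_0$ is $\pm\rho_0h^{-1/2}\eta$. Consequently, with $V=\partial_\theta$,
\begin{equation}\label{eq:smoothb}
e^{i\theta},\ \text{ the vector field }\rho V,\ \text{ and the fiber density }\rho^{-1}d\theta\ \text{ extend smoothly to }\bSM .
\end{equation}

Define the shells $M_j=\{j\le r<j+1\}$ for $j\geq0$, and put $\sigma(z,v)=|dr(v^\perp)|^{1/2}$.

\begin{lemma}\label{lm:geo}
There are constants $C$ and $r_0$ with the following properties.
\begin{enumerate}
\item[(i)] Each geodesic spends time at most $C$ in each shell. Moreover $\|\sigma\|_\times<\infty$, and $\|\rho^\alpha\|_\times<\infty$ for all $\alpha>0$.
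\item[(ii)] Along each geodesic, $\dot r\to\pm1$ and $r=|t|+O(1)$ as $t\to\pm\infty$.
\item[(iii)] If $r(z)\geq r_0$, every geodesic through $z$ has a half, starting at $z$, on which $r\geq r(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The normal form of $g$ gives $\operatorname{Hess}r=(1+O(\rho))(g-dr^2)$. So for a suitable $r_0$ we have $\ddot r\geq\frac12(1-\dot r^2)$ along geodesics in $\{r\geq r_0\}$. This gives (iii). It also shows that $1-|\dot r|$ decays exponentially at both ends, which gives (ii).

The times at which $r\le r_0$ form an interval, whose length is uniformly bounded by nontrapping and compactness. On each of the at most two complementary intervals, $\dot r$ is monotone and $(1-\dot r^2)\,dt\le2\,d\dot r$. This bounds the time during which $|\dot r|\le\frac12$, and hence the time in each shell. It also bounds the integral of $\sigma=(1-\dot r^2)^{1/4}$ by $2\int_{-1}^1(1-s^2)^{-3/4}ds$. The bound for $\rho^\alpha$ follows by summing over shells.
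\end{proof}

The Gauss curvature $K$ is smooth on $M$ and equals $-1$ on $\partial M$, so $|K+1|+|dK|_g\le C\rho$. Along a geodesic, let $b(s,\cdot)$ be the solution of $J''+KJ=0$ that vanishes at $s$ with derivative $1$.

\begin{lemma}\label{lm:jacobi}
Along each geodesic there are solutions $J_\pm$ of $J''+KJ=0$ with $C^{-1}\le e^{\pm t}J_\pm(t)\le C$ on $\R$. Moreover
\[
C^{-1}\sinh(t-s)\le b(s,t)\le C\sinh(t-s)\qquad(s<t).
\]
The constant does not depend on the geodesic.
\end{lemma}

\begin{proof}
Put $q=-1-K\circ\gamma$, which is uniformly bounded in $L^1(\R)$. The Volterra equation
\[
\phi(t)=1+\frac12\int_t^\infty\big(1-e^{-2(s-t)}\big)q(s)\phi(s)\,ds
\]
has a unique solution $\phi\in C([-\infty,\infty])$. It depends continuously on $q\in L^1$ and satisfies $|\phi-1|\le e^{\|q\|_{L^1}}-1$. The function $J_+=e^{-t}\phi$ solves the Jacobi equation. Reversing time gives a solution $J_-\sim e^t$ as $t\to-\infty$.

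We claim that $\phi>0$ on $[-\infty,\infty]$. Suppose that $J_+$ has a last zero $t_0$, and take $s<t_0$. Then $b(s,\cdot)>0$ on $(s,\infty)$, and the Wronskian $b'J_+-bJ_+'$ equals $-b(s,t_0)J_+'(t_0)<0$. Hence $b(s,t)/J_+(t)\to-\infty$ as $t\to\infty$, a contradiction. Next suppose that $\phi(-\infty)=0$. Every solution independent of $J_-$ is asymptotic to a nonzero multiple of $e^{-t}$ at $-\infty$, so $J_+$ is a multiple of $J_-$. It then decays at both ends, contrary to simplicity.

For geodesics that avoid a large compact set, $\|q\|_{L^1}$ is small and $\phi\geq\frac12$. The other geodesics can be parametrized with $\dot\gamma(0)$ in a compact set. By Lemma~\ref{lm:geo}(i), $q\in L^1$ depends continuously on $\dot\gamma(0)$, so $\phi$ has a uniform positive lower bound. The same holds for $J_-$. Finally, $b(s,t)=J_+(s)J_+(t)\int_s^tJ_+^{-2}$.
\end{proof}

\subsection{Vertical Fourier Analysis}

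We use the standard formalism of \cite{PSU23}; see also \cite[\S2.4]{EG}. Let $X_\perp$ be the horizontal lift of $-v^\perp$, so that $[X,V]=X_\perp$ and $[X,X_\perp]=-KV$. Then $X=\eta_++\eta_-$, where $\eta_\pm=\frac12(X\pm iX_\perp)$ satisfy $\eta_+^*=-\eta_-$ and
\begin{equation}\label{eq:eta}
\eta_+(ce^{ik\theta})=e^{i(k+1)\theta}(\rho\partial_z+k\rho_z)c,\qquad
\eta_-(ce^{ik\theta})=e^{i(k-1)\theta}(\rho\partial_{\bar z}-k\rho_{\bar z})c .
\end{equation}
Let $\Pi_{\geq k}$ and $\Pi_{\le k}$ be the projections onto the indicated modes. From \eqref{eq:eta},
\begin{equation}\label{eq:comm}
X\Pi_{\geq k}u=\Pi_{\geq k}Xu+\eta_-u_k-\eta_+u_{k-1}.
\end{equation}
A pair has degree at most one, so
\begin{equation}\label{eq:proj}
\Pi_{\le-1}(X+\bA)\Pi_{\le0}=\Pi_{\le-1}(X+\bA).
\end{equation}
A function is called even or odd if it has only even or only odd modes.

We denote by $\mathcal J_\eps$ a standard mollifier in the variables $(z,\theta)$. It commutes with the Fourier projections. By Friedrichs' lemma, $[X,\mathcal J_\eps]u\to0$ in $L^2_\loc$ for every $u\in L^2_\loc$.

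\subsection{Function Spaces and Transport Equations}

A \textbf{weight} is a function $\omega=a(z)+\beta\sigma(z,v)$ with $\|\omega\|_\times<\infty$, where $a\geq0$ is Borel and $\beta\geq0$ is constant. Since $|dr(v^\perp)|\le C\sigma$, Definition~\ref{def:adm} and Lemma~\ref{lm:geo} give the following for admissible $\bA$:
\begin{equation}\label{eq:approx}
\text{for each $\eps>0$ there are a $C_c^\infty$ pair $\bA'$ and a weight $\omega$ with }|\bA-\bA'|\le\omega,\ \ \|\omega\|_\times\le\eps .
\end{equation}

We define spaces $\cX$ and $\cY$ of functions on $SM^\circ$ by the norms
\[
\|u\|_\cX=\sup_\omega\|\omega^{1/2}u\|_{L^2},\qquad
\|F\|_\cY=\inf\big\{\|F'\|_{L^2}:F=\omega^{1/2}F'\big\},
\]
where in both cases $\omega$ ranges over the weights with $\|\omega\|_\times\le1$. For the triangle inequality in $\cY$, write $F_i=\omega_i^{1/2}F_i'$ and use the convex combination of the $\omega_i$ with coefficients proportional to $\|F_i'\|_{L^2}$. Let $\|\cdot\|_j$ and $\langle\cdot,\cdot\rangle_j$ denote the $L^2$ norm and inner product on $SM^\circ|_{M_j}$, and set
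\[
\cX_0=\{u\in\cX:\ \|u\|_j\to0\text{ as }j\to\infty\}.
\]

\begin{lemma}\label{lm:spaces}
The projections $\Pi_{\le0}$ and $\Pi_{\le-1}$, the projections onto even and odd parts, and multiplication by bounded functions all act boundedly on $\cX$, $\cX_0$ and $\cY$. Moreover:
\begin{enumerate}
\item[(i)] $\|w^\sharp\|_\cX\le\|w\|$ and $\|I|F|\|\le\|F\|_\cY$.
\item[(ii)] If $|B|\le\omega$ for a weight $\omega$, then $\|Bu\|_\cY\le\|\omega\|_\times\|u\|_\cX$.
\item[(iii)] $\|u\|_j\le C\|u\|_\cX$, and $\|F\|_\cY\le C\|F\|_j$ if $F$ is supported over $M_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
On each fiber, a weight is a nonnegative combination of $1$ and $|\sin(\theta-\theta_0)|^{1/2}$ for some $\theta_0$. Both satisfy the $A_2$ condition, so the Riesz projections are bounded on the corresponding weighted $L^2$ spaces, uniformly in $\theta_0$ \cite{HMW}. They are therefore uniformly bounded on $L^2(\omega\,d\theta)$ and, by duality, on $L^2(\omega^{-1}d\theta)$. Weights are even, which takes care of the parity projections.

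Part (i) follows from Santal\'o's formula and the Cauchy--Schwarz inequality, and (ii) from the definitions. For (iii), use the indicator function of $M_j$ as a weight.
\end{proof}

Let $\cR F(z,v)=\int_{-\infty}^0F(\dot\gamma_{z,v}(t))\,dt$. Since $|\cR F|\le(I|F|)^\sharp$, we have
\begin{equation}\label{eq:R}
\|\cR F\|_\cX\le\|I|F|\|\le\|F\|_\cY .
\end{equation}

\begin{lemma}\label{lm:transport}
Suppose that $u\in\cX$ and $Xu=F$, where $I|F|\in L^2(\cG)$. Then $u$ has limits $u_\pm\in L^2(\cG)$ as $t\to\pm\infty$ along almost every geodesic, $u_+-u_-=IF$, and
\begin{equation}\label{eq:RF}
\|\cR F\|_\cX\le C\|u\|_\cX .
\end{equation}
If $u'$ is a second function of this kind, then
\begin{equation}\label{eq:limit}
\lim_{j\to\infty}\langle u,u'\rangle_j=\langle u_+,u_+'\rangle+\langle u_-,u_-'\rangle .
\end{equation}
\end{lemma}

\begin{proof}
We have $u=\cR F+w^\sharp$ for some function $w$ on $\cG$, and $w^\sharp\in\cX$ by \eqref{eq:R}. The time that either end of a geodesic spends in $M_j$ tends to $1$, by Lemma~\ref{lm:geo}(ii). Fatou's lemma therefore gives $w\in L^2(\cG)$. Thus $u_-=w$, $u_+=w+IF$ and $|u|\le(|w|+I|F|)^\sharp$. Now \eqref{eq:limit} follows from Santal\'o's formula, Lemma~\ref{lm:geo}(i) and dominated convergence. It implies $\|w\|\le C\|u\|_\cX$, and hence \eqref{eq:RF}.
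\end{proof}

\subsection{The Normal Operator}

For a function $f$ on $M^\circ$, let
\[
Nf=\big((If)^\sharp\big)_0=\frac1\pi\int_{M^\circ}\frac{f(z')}{b(\cdot,z')}\,dV_g(z').
\]
Here $b(z,z')$ is the value of $b(0,t)$ along the geodesic from $z$ to $z'$, at $t=d_g(z,z')$. This is the operator $I_0^*I_0/2\pi$ of \cite{EG}. Let $H_0^s$ denote the $L^2(dV_g)$-based Sobolev spaces of $g$.

\begin{proposition}\label{prop:quoted}
The following hold on a simple AH surface.
\begin{enumerate}
\item[(i)] \textup{\cite[\S4]{Ept}} The operator $N$ is an elliptic element of $\Psi_0^{-1,1,1}(M)$. In particular it is an elliptic pseudodifferential operator of order $-1$ on $M^\circ$. If $f$ has compact support in $M^\circ$, then $Nf\in\rho C^\infty$ near $\partial M$.
\item[(ii)] \textup{\cite[Theorem 1]{Ept}, \cite[\S4.2]{EG}} For $|\alpha|<\frac12$ and $s\geq0$, the map $N:\rho^\alpha H_0^s\to\rho^\alpha H_0^{s+1}$ is an isomorphism.
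\item[(iii)] \textup{\cite[Theorem 4]{EG}} There is a real $p_*\in C^\infty(\cG)$ with $(p_*^\sharp)_0=\log\rho$ such that $p_*+\frac12\log(1+|\eta|^2)$ is bounded.
\end{enumerate}
\end{proposition}

Part (iii) is the case $f=2\pi\log\rho$ of the cited theorem, with the leading coefficient that its proof obtains from \cite[Lemma 4.1]{EG}. The kernel formula shows that the principal symbol of $N$ is $2/|\xi|_g$. By (ii), for $f\in L^2(M^\circ)$ we have
\begin{equation}\label{eq:IL2}
\|I|f|\|^2=\langle N|f|,|f|\rangle\le C\|f\|_{L^2}^2,
\end{equation}
and $(f,f'):=\langle If,If'\rangle=\langle Nf,f'\rangle$ is a positive definite inner product on $L^2(M^\circ)$.

\section{The Non-Abelian X-ray Transform}\label{sec:nonab}

For an admissible pair $\bA$, define the space of $\C^d$-valued functions
\[
\cK_\bA=\{u\in\cX_0:\ u=\Pi_{\le0}u\ \text{ and }\ (X+\bA)u\text{ is holomorphic}\}.
\]
By \eqref{eq:proj}, if $u\in\cX_0$ and $(X+\bA)u$ is holomorphic, then $\Pi_{\le0}u\in\cK_\bA$. In this section we assume Theorem~\ref{thm:first} and the following result, which is proved in \S\ref{sec:finite}.

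\begin{proposition}\label{prop:finite}
The space $\cK_\bA$ is finite dimensional.
\end{proposition}

\subsection{Fourier Analysis of the Transport Equation -- Proof of Theorem~\ref{thm:lin}}

\begin{proposition}\label{prop:zero}
We have $\cK_\bA=\{0\}$.
\end{proposition}

\begin{proof}
Let $h$ be a bounded holomorphic first integral. We first check that $\mathcal M_hu=\Pi_{\le0}(hu)$ maps $\cK_\bA$ to itself. The mollifications $h^\eps=\mathcal J_\eps h$ are holomorphic and uniformly bounded, and $Xh^\eps\to0$ in $L^2_\loc$. For $u\in\cK_\bA$,
\[
(X+\bA)(h^\eps u)=h^\eps(X+\bA)u+(Xh^\eps)u .
\]
The first term on the right is a holomorphic distribution and the second tends to zero in $L^1_\loc$. Since $h^\eps u\to hu$ in $L^2_\loc$, the distribution $(X+\bA)(hu)$ is holomorphic. So $\mathcal M_hu\in\cK_\bA$. Note also that $\mathcal M_h^n=\mathcal M_{h^n}$.

Fix $z_0\in M^\circ$ and take $h$ from Theorem~\ref{thm:first}(i). If $\mathcal M_hu=0$, then on almost every fiber $\int uhe^{ik\theta}d\theta=0$ for all $k\geq0$. As $h$ is outer, $\int ue^{ik\theta}d\theta=0$ for all $k\geq0$, and so $u=0$. Thus $\mathcal M_h$ is injective on $\cK_\bA$. By Proposition~\ref{prop:finite} it is invertible. Let $\Lambda$ be the operator norm of its inverse for $\|\cdot\|_\cX$.

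Choose a ball $B$ centered at $z_0$ over which $|h|\le(2\Lambda+1)^{-1}$. Every $u\in\cK_\bA$ satisfies $u=\Pi_{\le0}(h^n\mathcal M_h^{-n}u)$. Since $\Pi_{\le0}$ acts on each fiber separately,
\[
\|u\|_{L^2(SM^\circ|_B)}\le C\,(2\Lambda+1)^{-n}\Lambda^n\|u\|_\cX\longrightarrow0\qquad(n\to\infty).
\]
So $u$ vanishes over a neighborhood of the arbitrary point $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Let $m\geq1$ and take $h_*$ from Theorem~\ref{thm:first}(ii). We have $|h_*^mu|\le C|h_*|$ and $h_*\in L^2(\cG)$, so $h_*^mu\in\cX$. As $u$ tends to zero at both ends of almost every geodesic, dominated convergence gives $h_*^mu\in\cX_0$. Moreover
\[
(X+\bA)(h_*^mu)=e^{m\varphi}e^{im\theta}f
\]
is holomorphic. By Proposition~\ref{prop:zero}, $\Pi_{\le0}(h_*^mu)=0$. Multiplying by $e^{-m\varphi}e^{-im\theta}$ shows that $u_k=0$ for $k\le-m$. The same argument for $\bar u$ and the admissible pair $\overline\bA$ gives $u_k=0$ for $k\geq m$.

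If $m=0$, the case $m=1$ gives $u=u_0$. The odd part of the equation is then $(X+A)u=0$. Since $\|A\|_\times<\infty$ and $u$ tends to zero along almost every geodesic, $u=0$.
\end{proof}

\subsection{Proof of Gauge Equivalence}\label{ssec:gauge}

Let $U,\widetilde U$ be the solutions associated with $\bA,\widetilde\bA$. Gr\"onwall's inequality gives $|U^{\pm1}|\le e^{\|\bA\|_\times}$. Together with \eqref{eq:approx}, it shows that $U$ is a uniform limit of the smooth solutions associated with $C_c^\infty$ pairs. So $U$, $\widetilde U$ and the scattering data are continuous.

If \eqref{eq:gauge} holds, then $U=Q\widetilde U$ along almost every geodesic, so the scattering data agree. Conversely, assume that $C_\bA=C_{\widetilde\bA}$. Then $G=U\widetilde U^{-1}$ is bounded, tends to $\id$ at both ends of each geodesic, and satisfies
\begin{equation}\label{eq:G}
XG+\bA G-G\widetilde\bA=0 .
\end{equation}
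This leads to the usual pseudolinearization: $W=G-\id$ solves
\[
XW+\bA W-W\widetilde\bA=\widetilde\bA-\bA .
\]
The map $W\mapsto\bA W-W\widetilde\bA$ is an admissible pair acting on $\C^{d\times d}$, and the right side has degree at most one. By Theorem~\ref{thm:lin} and continuity, $G=Q(z)$ depends only on $z$.

The odd and even parts of \eqref{eq:G} are
\[
dQ=Q\widetilde A-AQ,\qquad \Phi Q=Q\widetilde\Phi .
\]
In particular $Q$ is locally Lipschitz. If $r(z)\geq j\geq r_0$, integrate \eqref{eq:G} along the half geodesic of Lemma~\ref{lm:geo}(iii) to get
\[
|Q(z)-\id|\le C\big\|1_{\{r\geq j\}}(|\bA|+|\widetilde\bA|)\big\|_\times .
\]
By \eqref{eq:approx} the right side tends to zero as $j\to\infty$. This proves \eqref{eq:gauge}.

The interior regularity follows from the equation for $dQ$. If $A,\widetilde A$ are smooth on $M$, repeated differentiation of that equation bounds all derivatives of $Q$, so $Q\in C^\infty(M)$. If the pairs take values in the Lie algebra of a closed subgroup, then $U$ and $\widetilde U$ take values in the subgroup, and so does $Q$. This proves Theorem~\ref{thm:main}. \qed

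\begin{corollary}\label{cor:Hn}
Let $r$ be the distance from a point $o$ of hyperbolic space $\mathbb H^{n+1}$. Two continuous pairs on $\mathbb H^{n+1}$ that satisfy \eqref{eq:decay} and have the same scattering data are gauge equivalent.
\end{corollary}

\begin{proof}
Let $\Sigma$ be a totally geodesic plane, and let $r'\le r$ be the distance from the point of $\Sigma$ closest to $o$. On $\Sigma$, the angle between $\nabla r$ and $\nabla r'$ is $O(e^{-r'})$. Hence the restricted pairs satisfy \eqref{eq:decay} on $\Sigma$, with majorant $\varpi(r')+Ce^{-r'}$. By the proof above, $G=U\widetilde U^{-1}$ is independent of the direction on $S\Sigma$. Any two unit vectors at a point are tangent to a common plane, so $G$ depends only on the base point. The rest of the argument does not use the dimension, provided $|dr(v^\perp)|$ is read as $(1-dr(v)^2)^{1/2}$.
\end{proof}

\subsection{Ghosts -- Proof of Theorem~\ref{thm:ghost}}

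Consider the imaginary one-form
\[
\alpha=e^{-i\theta}Xe^{i\theta}=e^{i\theta}\rho_z-e^{-i\theta}\rho_{\bar z}=-i\,d\log\rho\,(v^\perp).
\]
Since $\log\rho+r$ is smooth on $M$, we have $|\alpha|\le|dr(v^\perp)|+C\rho$. Thus $|\alpha|_g=O(1)$, $\alpha(\nabla r)=O(\rho)$ and $\|\alpha\|_\times<\infty$. By \eqref{eq:eta}, the function $\kappa=\rho e^{-i\theta}$ satisfies
\[
X\kappa=(X\log\rho-\alpha)\kappa,\qquad (X+2\alpha)\kappa=2\rho\rho_z .
\]
Put
\[
\widetilde\bA=\begin{pmatrix}\alpha&0\\0&-\alpha\end{pmatrix},\qquad
G=\frac1{\sqrt{1+\rho^2}}\begin{pmatrix}1&\kappa\\-\bar\kappa&1\end{pmatrix}\in SU(2),\qquad
\bA=G\widetilde\bA G^{-1}-(XG)G^{-1}.
\]
The function $\bA$ takes values in $\mathfrak{su}(2)$. The first row of $(1+\rho^2)G\widetilde\bA G^{-1}$ is $((1-\rho^2)\alpha,\,-2\alpha\kappa)$, and that of $(1+\rho^2)(XG)G^{-1}$ is $(-\rho^2\alpha,\,X\kappa)$. Therefore
\[
\bA=\frac1{1+\rho^2}\begin{pmatrix}\alpha&0\\0&-\alpha\end{pmatrix}
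+\frac{2\rho}{1+\rho^2}\begin{pmatrix}0&-\rho_z\\ \rho_{\bar z}&0\end{pmatrix}.
\]
This is a pair, and both $\bA$ and $\widetilde\bA$ satisfy the stated bounds. By construction \eqref{eq:G} holds and $G\to\id$ at infinity, so $U=G\widetilde U$ and $C_\bA=C_{\widetilde\bA}$. The Higgs field of $\widetilde\bA$ is zero and that of $\bA$ is not, so the pairs are not gauge equivalent. \qed

\section{Finite Dimensionality of \texorpdfstring{$\cK_\bA$}{K}}\label{sec:finite}

We derive Proposition~\ref{prop:finite} from two results, which are proved in \S\ref{ssec:est} and \S\ref{ssec:approx}. The first concerns the scalar equation without attenuation, and is applied to each component.

\begin{proposition}\label{prop:est}
There are $e_1,\dots,e_l\in\rho^{1/2}L^2(M^\circ)$ and a constant $C$ with the following property. If $u=\Pi_{\le0}u\in\cX_0$ and $F=\Pi_{\le-1}Xu$ belongs to $\cY\cap L^2_\loc$, then
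\begin{equation}\label{eq:est}
\|u\|_\cX\le C\|F\|_\cY+C\sum_{i=1}^l|\langle u_0,e_i\rangle| .
\end{equation}
\end{proposition}

\begin{lemma}\label{lm:approx}
Let $\bA$ be admissible and $\gamma_0\in\cG$. There are a constant $C$ and $\chi\in C_c^\infty(\cG;[0,1])$, with $\chi(\gamma_0)=1$, such that the following holds. For every $\eps\in(0,1)$ there are a smooth holomorphic $H:SM^\circ\to\C^{d\times d}$ and a weight $\omega$ with
\[
|H|\le C,\qquad |XH-H\bA|\le\omega,\qquad\|\omega\|_\times\le C\eps,
\]
and $\chi^\sharp|e|\le C|He|+C\eps|e|$ for all $e\in\C^d$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Suppose that $\cK_\bA$ is infinite dimensional. Choose $u^n\in\cK_\bA$ with $\|u^n\|_\cX=1$, orthogonal to the first $n$ members of a dense sequence of test functions. Then $u^n\to0$ weakly in $L^2_\loc$. Since $\sum_j\|e_i\|_j<\infty$, the last term in \eqref{eq:est} tends to zero along any sequence that is bounded in $\cX$ and weakly null in $L^2_\loc$.

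\emph{Step 1: each mode of $u^n$ tends to zero in $L^2_\loc$.} Write $u^n=\sum_{k\le0}c_k^ne^{ik\theta}$ and let $\phi\in C_c^\infty(M^\circ)$. For $k\le0$, the mode $k-1$ of $(X+\bA)u^n$ vanishes. By \eqref{eq:eta} and the local boundedness of $\bA$, the compactly supported functions
\[
\partial_{\bar z}(\phi c_k^n)+\partial_z(\phi c_{k-2}^n)
\]
tend to zero weakly in $L^2(\C)$. By Rellich's theorem they tend to zero in $H^{-1}(\C)$, as do the $\phi c_k^n$. Plancherel's theorem gives $\|c\|_{L^2}^2=\|c\|_{H^{-1}}^2+4\|\partial_zc\|_{H^{-1}}^2$, and likewise with $\partial_{\bar z}$. Hence
\[
\|\phi c_k^n\|_{L^2}-\|\phi c_{k-2}^n\|_{L^2}\to0\qquad\text{for every }k\le0 .
\]
As $\sum_k\|\phi c_k^n\|_{L^2}^2$ is bounded in $n$, this forces $\|\phi c_k^n\|_{L^2}\to0$ for every $k$.

\emph{Step 2: $u^n\to0$ in $L^2_\loc$.} Take $\chi$ and $H$ from Lemma~\ref{lm:approx}. We have
\[
X(Hu^n)=H(X+\bA)u^n+(XH-H\bA)u^n,
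\]
and the first term on the right is holomorphic. By \eqref{eq:proj},
\[
\Pi_{\le-1}X\Pi_{\le0}(Hu^n)=\Pi_{\le-1}\big[(XH-H\bA)u^n\big].
\]
This function lies in $L^2_\loc$, and its $\cY$ norm is at most $C\eps$ by Lemma~\ref{lm:spaces}. So Proposition~\ref{prop:est} gives $\limsup_n\|\Pi_{\le0}(Hu^n)\|_\cX\le C\eps$.

On the other hand, $\Pi_{\geq1}(Hu^n)\to0$ in $L^2_\loc$. If $H$ has finite degree this follows from Step 1, because only finitely many modes of $u^n$ contribute. The general case follows by locally uniform approximation of $H$.

Over a compact set $L\subset M^\circ$ we conclude that $\limsup_n\|\chi^\sharp u^n\|_{L^2(SM^\circ|_L)}\le C_L\eps$. Here $\eps$ is arbitrary and $\chi$ does not depend on it. Finitely many of the sets $\{\chi>\frac12\}$ cover the geodesics that meet $L$, and the claim follows.

\emph{Step 3.} Take $\bA'$ as in \eqref{eq:approx}. By Step 2, $\bA'u^n\to0$ in $\cY$. Also $\|(\bA-\bA')u^n\|_\cY\le\eps$. Hence $\Pi_{\le-1}Xu^n=-\Pi_{\le-1}(\bA u^n)$ tends to zero in $\cY$. Proposition~\ref{prop:est} now gives $\|u^n\|_\cX\to0$, a contradiction.
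\end{proof}

\subsection{The Unattenuated Estimate -- Proof of Proposition~\ref{prop:est}}\label{ssec:est}

For $f\in L^2(M^\circ)$, let
\[
u^f=\cR f-\tfrac12(If)^\sharp .
\]
This function is odd, solves $Xu^f=f$, and has limits $\pm\frac12If$. By \eqref{eq:R} and \eqref{eq:IL2}, $\|u^f\|_\cX\le C\|f\|_{L^2}$. Define
\[
Tf=\eta_-(u^f)_1,\qquad S=2T-1 .
\]
By \eqref{eq:comm},
\begin{equation}\label{eq:XT}
X\Pi_{\geq1}u^f=Tf .
\end{equation}

\begin{lemma}\label{lm:S}
The operator $S$ is compact on $L^2(M^\circ)$, maps it into $\rho^{1/2}L^2(M^\circ)$, and is symmetric for the inner product $(f,f')=\langle If,If'\rangle$.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(M^\circ)$ and write $\gamma=\gamma_{z,\theta}$. The function $u^f$ is the odd part of $\tilde u=-\int_0^\infty f(\gamma(t))\,dt$, and $X\tilde u=f$. Hence $Sf=-i(X_\perp\tilde u)_0$.

Put $b(t)=b(0,t)$, and let $c$ solve the Jacobi equation with $c(0)=1$, $c'(0)=0$. Then $V[f(\gamma(t))]=b(t)\,df(\dot\gamma^\perp)$ and $X_\perp[f(\gamma(t))]=-c(t)\,df(\dot\gamma^\perp)$. An integration by parts in $\theta$ gives
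\begin{equation}\label{eq:Skernel}
Sf(z)=\frac i{2\pi}\int_0^{2\pi}\!\!\int_0^\infty V\Big(\frac{c(t)}{b(t)}\Big)f(\gamma(t))\,dt\,d\theta .
\end{equation}

Fix $t>0$. The solution $\psi$ of the Jacobi equation with $\psi(0)=1$ and $\psi(t)=0$ is $\psi(s)=b(s,t)/b(0,t)$, and $\psi'(0)=-c(t)/b(t)$. Differentiate $\psi''+K\psi=0$ in $\theta$, multiply by $\psi$ and integrate over $[0,t]$. The result is
\[
V\Big(\frac{c(t)}{b(t)}\Big)=-\int_0^tdK(\dot\gamma^\perp(s))\,b(s)\,\psi(s)^2\,ds .
\]
By Lemma~\ref{lm:jacobi}, $b(s)\le C\sinh s$ and $\psi(s)\le Ce^{-s}$. Since $|dr|_g=1$ near infinity, $\rho(\gamma(s))\le C\min\{1,\rho(z)e^s\}$, and so $|dK|_g\le C\rho(z)^{1/2}e^{s/2}$ at $\gamma(s)$. Therefore
\[
\big|V\big(c(t)/b(t)\big)\big|\le C\rho(z)^{1/2}\min\{t^2,1\}.
\]
With \eqref{eq:Skernel} this gives $|Sf|\le C\rho^{1/2}N|f|$, and by density the bound holds on $L^2$. Thus $S$ maps into $\rho^{1/2}L^2$, and the norm of $1_{\{r\geq j\}}S$ tends to zero. The kernel of $S$ with respect to $dV_g=b\,dt\,d\theta$ is $O(e^{-t})$. So $1_{\{r<j\}}S$ is Hilbert--Schmidt, and $S$ is compact.

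For the symmetry, apply Lemma~\ref{lm:transport} to $\Pi_{\geq1}u^f$ and $u^{f'}$. By \eqref{eq:XT}, the limits of the first function differ by $ITf$. So \eqref{eq:limit} reads
\[
(Tf,f')=2\lim_{j\to\infty}\langle\Pi_{\geq1}u^f,u^{f'}\rangle_j .
\]
The right side is Hermitian in $(f,f')$, because $\Pi_{\geq1}$ is an orthogonal projection over each shell.
\end{proof}

\begin{lemma}\label{lm:odd}
There is a finite-dimensional space $E\subset\rho^{1/2}L^2(M^\circ)$ with the following property. If $f\in L^2(M^\circ)$ and $(f,e)=0$ for all $e\in E$, then there is $w\in L^2(\cG)$ such that
\[
w^\sharp\text{ is odd},\qquad \eta_-(w^\sharp)_1=f,\qquad \|w\|\le C\|If\| .
\]
\end{lemma}

\begin{proof}
Let $L^2=E\oplus E'$ be the Riesz decomposition of $S$ in which $E$ corresponds to the eigenvalues with $|\lambda|>\frac12$. Then $E$ is finite dimensional and $E=SE\subset\rho^{1/2}L^2$. By symmetry these eigenvalues are real. Since $S-\lambda$ is invertible on $E'$ for each of them, $E'$ is the orthogonal complement of $E$ for $(\cdot,\cdot)$.

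Symmetry also gives $\|ISf\|^2\le\|If\|\,\|IS^2f\|$. Iterating, we get for $n=2^k$
\[
\|ISf\|^n\le\|If\|^{n-1}\|IS^nf\|\le C\|If\|^{n-1}\|S^nf\|_{L^2}.
\]
The spectral radius of $S$ on $E'$ is at most $\frac12$. Taking $n$-th roots yields $\|ISf\|\le\frac12\|If\|$ for $f\in E'$.

Given $f\in E'$, solve $f=(1-S^2)f'=4T(1-T)f'$ with $f'\in E'$. Then $\|If'\|\le\frac43\|If\|$ and $\|ITf'\|\le\|If'\|$. By \eqref{eq:XT}, the odd function
\[
4\big(\Pi_{\geq1}u^{f'}-u^{Tf'}\big)\in\cX
\]
is a first integral. By Lemma~\ref{lm:transport} it equals $w^\sharp$ for some $w\in L^2(\cG)$. We have $\eta_-(w^\sharp)_1=4(Tf'-T^2f')=f$. Finally, \eqref{eq:limit} gives
\[
\sqrt2\,\|w\|=\lim_j\|w^\sharp\|_j\le4\lim_j\big(\|u^{f'}\|_j+\|u^{Tf'}\|_j\big)=2\sqrt2\,\big(\|If'\|+\|ITf'\|\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:est}]
Let $e_1,\dots,e_l$ be a basis of $E$ that is orthonormal for $(\cdot,\cdot)$. Assume first that $u\in C_c^\infty(SM^\circ)$. Then $Xu=F+\eta_+u_{-1}+\eta_+u_0$, so
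\[
u=\cR F+\cR\eta_+u_{-1}+\cR\eta_+u_0 .
\]
The first term is bounded by \eqref{eq:R}. Applying $IX=0$ to the odd and even parts of $u$ gives
\begin{equation}\label{eq:Ilow}
\|I\eta_+u_{-1}\|+\|I\eta_+u_0\|\le C\|F\|_\cY .
\end{equation}

For the second term, decompose $\eta_+u_{-1}=e+f$ with $e\in E$ and $f$ orthogonal to $E$ for $(\cdot,\cdot)$. Both $\|Ie\|$ and $\|If\|$ are at most $\|I\eta_+u_{-1}\|$. Since $E$ is finite dimensional, $\|\cR e\|_\cX\le C\|e\|_{L^2}\le C'\|Ie\|$. Let $w$ be given by Lemma~\ref{lm:odd}. By \eqref{eq:comm}, $X\Pi_{\geq1}w^\sharp=f$, so \eqref{eq:RF} gives $\|\cR f\|_\cX\le C\|w\|\le C'\|If\|$. Together with \eqref{eq:Ilow}, this shows that $\|\cR\eta_+u_{-1}\|_\cX\le C\|F\|_\cY$.

For the third term, use Proposition~\ref{prop:quoted}(ii) to write $u_0=N(e+f)$, with new functions $e\in E$ and $f\in L^2$ orthogonal to $E$. The even first integral $p=(I(e+f))^\sharp$ has $p_0=u_0$. So $X\Pi_{\le0}p=\eta_+u_0$ by \eqref{eq:comm}, and \eqref{eq:RF} gives
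\[
\|\cR\eta_+u_0\|_\cX\le C(\|Ie\|+\|If\|).
\]
Here $\|Ie\|^2=\sum_i|(e+f,e_i)|^2=\sum_i|\langle u_0,e_i\rangle|^2$. With $w$ from Lemma~\ref{lm:odd},
\[
\|If\|^2=\langle u_0,f\rangle=\langle u_0,\eta_-(w^\sharp)_1\rangle=-\langle I\eta_+u_0,w\rangle\le C\|F\|_\cY\|If\| .
\]
This proves \eqref{eq:est} for $u\in C_c^\infty$.

Next let $u$ have compact support. Then $\mathcal J_\eps u\in C_c^\infty$ has only nonpositive modes, and
\[
\Pi_{\le-1}X\mathcal J_\eps u=\mathcal J_\eps F+\Pi_{\le-1}[X,\mathcal J_\eps]u\longrightarrow F
\]
in $L^2$, with supports in a fixed compact set, hence also in $\cY$. So \eqref{eq:est} follows from the smooth case and Fatou's lemma.

In general, let $\chi_j=\chi(r-j)$, where $\chi$ is smooth and decreases from $1$ on $(-\infty,0]$ to $0$ on $[1,\infty)$. Then
\[
\Pi_{\le-1}X(\chi_ju)=\chi_jF+\Pi_{\le-1}\big[(X\chi_j)u\big].
\]
The last term has $\cY$ norm at most $C\|u\|_j$, which tends to zero because $u\in\cX_0$. Apply \eqref{eq:est} to $\chi_ju$ and let $j\to\infty$.
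\end{proof}

\subsection{Approximate Integrating Factors -- Proof of Lemma~\ref{lm:approx}}\label{ssec:approx}

We multiply an exact integrating factor by a rapidly oscillating first integral. This makes it almost holomorphic.

\emph{The phase.} For real $\psi\in C^\infty(\cG)$, the commutator formulas give $XV\psi^\sharp=X_\perp\psi^\sharp$ and $X^2V\psi^\sharp+KV\psi^\sharp=0$. So along $\gamma_0$ the function $V\psi^\sharp$ solves the Jacobi equation, and it vanishes identically only if $d\psi(\gamma_0)=0$. Since $\dim\cG=2$, every real solution arises in this way. Choose $\psi$ so that $V\psi^\sharp=J_++J_-$ along $\gamma_0$.

Put $Y=\rho V$. By Lemmas~\ref{lm:geo}(ii) and~\ref{lm:jacobi}, $Y\psi^\sharp$ has a positive lower bound along $\gamma_0$. By \eqref{eq:smoothb} it is continuous on $\bSM$, where the closure of this orbit is compact. We can therefore choose $\chi$ so that $Y\psi^\sharp\geq c>0$ on the support of $\chi^\sharp$. This support is a compact subset of $\bSM$.

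\emph{The amplitude.} Given $\eps$, take $\bA'$ and a weight $\omega'$ as in \eqref{eq:approx}. Let $R$ solve $XR=R\bA'$ with $R=\id$ on the incoming boundary. Then $R$ is smooth on $\bSM$, and $|R^{\pm1}|\le C_0:=e^{\|\bA\|_\times+1}$. For $\lambda\geq1$ set
\[
\widetilde H=\chi^\sharp e^{i\lambda\psi^\sharp}R,\qquad H=\Pi_{\geq0}\widetilde H .
\]
Then $X\widetilde H=\widetilde H\bA'$. Constants denoted by $C'$ may depend on $\bA'$, but not on $\lambda$ or $k$.

The Fourier coefficients of $\widetilde H$ are
\[
c_k(z)=\frac{\rho(z)}{2\pi}\int\chi^\sharp R\,e^{i(\lambda\psi^\sharp-k\theta)}\,\frac{d\theta}{\rho}.
\]
For $k\le0$ we have
\[
Y(\lambda\psi^\sharp-k\theta)=\lambda Y\psi^\sharp+|k|\rho\geq c\lambda+|k|\rho,
\]
and the higher $Y$-derivatives of the phase are $O(\lambda)$. By \eqref{eq:smoothb}, two integrations by parts with $Y$ give $|c_k|\le C'\rho\,(\lambda+|k|\rho)^{-2}$. Summing over $k<0$, we obtain
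\begin{equation}\label{eq:HH}
|H-\widetilde H|\le C'/\lambda .
\end{equation}

For $k=0,-1$, the factor $e^{-ik\theta}$ can be absorbed in the amplitude, again by \eqref{eq:smoothb}. A derivative in $z$, taken in coordinates on $\bSM$, costs one power of $\lambda$. The same integrations by parts thus show that $\rho^{-1}c_k$ is $O(\lambda^{-1})$ in $C^1(M)$. By \eqref{eq:comm},
\[
XH-H\bA'=\eta_-\widetilde H_0-\eta_+\widetilde H_{-1}+\widetilde H_{-1}\bA'_1-\widetilde H_0\bA'_{-1},
\]
and by \eqref{eq:eta} the right side is bounded by $C'\rho/\lambda$.

Choose $\lambda$ so large that $C'/\lambda\le\eps$ in both estimates. Then $|H|\le C_0+1$ and
\[
|XH-H\bA|\le\eps\rho+(C_0+1)\omega'=:\omega .
\]
Finally, $\chi^\sharp|e|\le C_0|\widetilde He|\le C_0|He|+C_0\eps|e|$ by \eqref{eq:HH}. \qed

\section{Holomorphic First Integrals}\label{sec:first}

Both parts of Theorem~\ref{thm:first} come from the following construction.

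\begin{lemma}\label{lm:exp}
Let $a$ be a smooth function on $SM^\circ$ that has a single mode, satisfies $\eta_-a=0$, and vanishes over at most one point. Let $p\in L^2_\loc(SM^\circ)$ be a real even first integral with $p_0=\log|a|$. Then $h=a\exp(2\Pi_{\geq1}p)$ is constant along almost every geodesic, and $|h|=e^p$.
\end{lemma}

\begin{proof}
Since $p$ is real, $\operatorname{Re}(2\Pi_{\geq1}p)=p-p_0$, which gives $|h|=e^p$. Away from the zeros of $a$ we have $\eta_+\bar a=\overline{\eta_-a}=0$. So for a local branch of the logarithm,
\[
X\log a=\eta_+\log a=2\eta_+\log|a| .
\]
As $p_1=0$, \eqref{eq:comm} gives $X\Pi_{\geq1}p=-\eta_+\log|a|$. Thus $X(\log a+2\Pi_{\geq1}p)=0$ locally, away from the zeros of $a$. Almost every geodesic avoids these zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
(i) Let $a=(z-z_0)/(1-\bar z_0z)$, so that $\eta_-a=0$. The function $\log|a|$ is smooth away from $z_0$ and lies in $\rho C^\infty$ near $\partial M$. We solve $Nf=\log|a|$.

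Apply a properly supported parametrix of $N$ to $\log|a|$, cut off away from $z_0$, and take the real part. This gives a compactly supported $f_1$, smooth away from $z_0$, such that $\log|a|-Nf_1$ is smooth on $M^\circ$. Use linear coordinates centered at $z_0$ that are orthonormal there. In them, $\log|a|$ is conormal to $z_0$ with leading symbol $-2\pi|\xi|^{-2}$. Since $N$ has principal symbol $2/|\xi|_g$, the distribution $f_1$ is conormal with symbol $-\pi|\xi|^{-1}$, modulo a symbol of order $-2$. Writing $\tau=d_g(z_0,\cdot)$, we obtain
\[
f_1=-\frac1{2\tau}+O(|\log\tau|)\qquad\text{near }z_0 .
\]

By Proposition~\ref{prop:quoted}(i), $\log|a|-Nf_1\in\rho C^\infty(M)\subset\rho^{1/4}H_0^3$. By Proposition~\ref{prop:quoted}(ii), it equals $Nf_2$ for a real $f_2\in\rho^{1/4}H_0^2$. The metric has bounded geometry, so Sobolev embedding gives $|f_2|\le C\rho^{1/4}$. Hence $f=f_1+f_2$ solves $Nf=\log|a|$, and for some $c>0$
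\begin{equation}\label{eq:fbound}
f\le-\frac{1_{\{\tau<2c\}}}{4\tau}+C\rho^{1/4}.
\end{equation}

Put $p=(If)^\sharp$. This is a real even first integral with $p_0=\log|a|$. It lies in $L^2_\loc$, because $If_2$ is bounded and $\|I|f_1|\|^2=\langle N|f_1|,|f_1|\rangle<\infty$. By \eqref{eq:fbound} and Lemma~\ref{lm:geo}(i), $p\le C$ everywhere. On a geodesic with $\tau(\gamma(0))\le\delta<c$ we have $\tau(\gamma(t))\le\delta+|t|$, so that
\[
p\le C-\frac14\int_{-c}^c\frac{dt}{\delta+|t|}\longrightarrow-\infty\qquad(\delta\to0).
\]
The function $h$ of Lemma~\ref{lm:exp} is therefore a bounded first integral that tends to zero over $z_0$ as required. On almost every fiber it is a nonzero multiple of $\exp(2\Pi_{\geq1}p)$, with $p$ square integrable and bounded above. Such a function belongs to $H^\infty$ and is outer, by Beurling's theorem \cite[Chapter 17]{Rud}.

(ii) Let $a=\rho e^{i\theta}$, which satisfies $\eta_-a=0$ by \eqref{eq:eta}. Let $p$ be the even part of $p_*^\sharp$, with $p_*$ from Proposition~\ref{prop:quoted}(iii). Then $p$ is a smooth real first integral with $p_0=\log|a|$. Lemma~\ref{lm:exp} gives the first integral $h_*=e^{i\theta}e^\varphi$, where $\varphi=\log\rho+2\Pi_{\geq1}p$.

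The function $e^{p_*}\le C(1+|\eta|^2)^{-1/2}$ is bounded and lies in $L^2(dy\,d\eta)$. The modulus $|h_*|=e^p$ is the geometric mean of the values of $e^{p_*}$ on a geodesic and on its reverse. Reversal preserves $d\gamma$, so $h_*$ is bounded and square integrable on $\cG$.
\end{proof}

\end{document}
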